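# Unquenched D3/D7 Flavors in a Magnetic Field Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gravity dual of ${\cal N}=4$ SYM with smeared massless flavors in an external magnetic field. The known solutions are of first order in the flavor parameter $\epsilon_*$ and fail in the infrared, however small $\epsilon_*$ is. We prove that for $0<\epsilon_*\le 1/8$ the full non-linear equations have black brane solutions with arbitrarily deep horizons, and extremal solutions covering the whole infrared. They flow to an anisotropic scaling geometry with exponent $z=5$, which we give in closed form. The low temperature entropy scales as $\epsilon_*^{4/5}T^{7/5}$. The extremal backgrounds have infinitely many tachyons for arbitrarily weak magnetic field, so the critical field conjectured in arXiv:1106.1330 vanishes. A probe D7-brane of zero bare mass has a minimal energy embedding with dynamically generated mass throughout this range of $\epsilon_*$.

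## 1 Introduction

Gauge/gravity duality describes strongly coupled fundamental matter through flavor branes [1]. One effect that it captures is magnetic catalysis, the generation of a fermion mass by a magnetic field [2]. For probe D7-branes in $AdS_5\times S^5$ this was shown in [3], and the instability of the chirally symmetric embedding was analyzed in [4].

Beyond the probe limit the branes are usually smeared over the compact space [5, 6]. Filev and Zoakos [7] added a magnetic field to the smeared massless D3/D7 system and solved the equations to first order in $\epsilon_*=\lambda_*N_f/(8\pi^2N_c)$. They conjectured that the background is stable below a non-zero critical field. They also found numerically that a probe with dynamically generated mass turns tachyonic at $\epsilon_*\approx0.058$. The construction was extended to massive flavors in [8] and to finite temperature in [9], again at first order.

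For massless flavors this expansion is not uniform. If $r_m$ is the radius set by the magnetic field, the true expansion parameter at radius $r$ is $\epsilon_*(1+r_m^4/r^4)^{1/2}$. The solution of [7] therefore stops at a finite radius, and the black holes of [9] require $r_h^2\gg\epsilon_*r_m^2$. As far as we know, the region beyond has not been described. In this paper we treat it without expanding in $\epsilon_*$.

The closest analogue is the D3/D7 system at finite density. Numerical solutions [10] show that it flows to the $z=7$ geometry of [11], where the strings dissolved in the branes dominate. We borrow from that work the idea that dissolved charge, here D5-brane charge, controls the infrared. Other anisotropic scaling solutions of type IIB appear in [12, 13]. Other models with a backreacted magnetic field give $AdS_3\times\mathbb R^2$ [14, 15], which is not what we find.

In Section 2 we reduce the equations to a form that obeys a maximum principle, state the existence result, and obtain the infrared geometry and the entropy. In Section 3 we study D7-brane embeddings and the stability of the background. The appendices contain the remaining proofs. No step relies on numerical integration.

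## 2 Constructing the background

### 2.1 Ansatz

We use the ansatz of [7, 9] with a different radial coordinate. In the Einstein frame,

$$
ds^2=-e^{2A+2Z}dt^2+e^{2A-2Z}dx_1^2+e^{2B}(dx_2^2+dx_3^2)+e^{2s}\big(du^2+ds^2_{CP^2}\big)+e^{2f}\eta^2 , \tag{2.1}
$$

where $ds^2_{CP^2}+\eta^2$ is the unit five-sphere. The forms are

$$
\begin{gathered}
B_2=H\,dx^2\wedge dx^3,\qquad C_2=J\,dt\wedge dx^1,\qquad F_1=Q_f\,\eta,\\
F_3=dC_2+B_2\wedge F_1,\qquad F_5=Q_c(1+*)\,\varepsilon(S^5),\qquad Q_c=4R^4 .
\end{gathered}\tag{2.2}
$$

All functions, including the dilaton $\Phi$, depend only on $u$, and a prime denotes $\partial_u$. Because of the Landau pole we work below a cutoff, placed at $u=0$. There $\Phi=\Phi_*$ and $H=H_*>0$. We set

$$
\epsilon_*=Q_fe^{\Phi_*},\qquad r_m^4=e^{-\Phi_*}H_*^2R^4 .
$$

### 2.2 Effective action and the equations of motion

Define

$$
\begin{gathered}
G=e^{2A+2B+3s+f},\qquad y=e^{2f-2s},\qquad c=\tfrac14Q_c^2e^{-6s-2f},\qquad p=\tfrac12\Phi+2B,\\
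\epsilon=Q_fe^{\Phi},\qquad q=He^{-p},\qquad w=(H_*-H)e^{-p},\qquad n=\epsilon H_*e^{-p},\\
m=\epsilon\sqrt{1+q^2}=\sqrt{\epsilon^2+(n-\epsilon w)^2}.
\end{gathered}\tag{2.3}
$$

Here $y$ measures the squashing of the sphere, and $m$ is the local strength of the backreaction. We also abbreviate

$$
W=\frac{m^2}{y}+4m,\qquad D=\frac{\epsilon^2}{m^2}W,\qquad N=e^{-2p}H'^2=(w'+p'w)^2,\qquad E=4cw^2 . \tag{2.4}
$$

As in [7], the equation for $J$ is integrated once to $J'=Q_ce^{4A-\Phi}(H_*-H)/G$. After $J$ is eliminated by a Legendre transformation, the effective Lagrangian is

$$
\begin{aligned}
L_{1d}={}&(2\dot A+2\dot B+4\dot s+\dot f)^2-2\dot A^2-2\dot Z^2-2\dot B^2-4\dot s^2-\dot f^2-\tfrac12\dot\Phi^2-\tfrac12e^{-2p}\dot H^2\\
&+G^2\Big(24-4y-2c-\frac{m^2}{2y}-4m-\frac E2\Big),
\end{aligned}\tag{2.5}
$$

where a dot denotes $\partial_\sigma=-G\,\partial_u$. The remaining Einstein equation requires the conserved Hamiltonian of (2.5) to vanish.

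With $\kappa=G'/G$ and ${\cal L}=\partial_u^2+\kappa\,\partial_u$, the Euler–Lagrange equations are ${\cal L}Z=0$ and

$$
\begin{aligned}
{\cal L}A&=c+\tfrac18(W-D+N+3E),\\
{\cal L}B&=c-\tfrac18(3W-3D+3N+E),\\
{\cal L}s&=6-2y-c-m+\tfrac18(W-D+N-E),\\
{\cal L}f&=4y-c-\frac{m^2}{2y}+\tfrac18(W-D+N-E),\\
{\cal L}\Phi&=\tfrac12(W+D-N-E),\\
{\cal L}H&=2p'H'+4c(H-H_*)+DH .
\end{aligned}\tag{2.6}
$$

In particular,

$$
{\cal L}p=2c-\tfrac12W+D-N-\tfrac12E . \tag{2.7}
$$

Taking linear combinations, and substituting $H=H_*-e^pw$, we obtain a closed system:

$$
G''=VG,\qquad V=18-2y-3m-\frac{m^2}{2y}, \tag{2.8}
$$

$$
\begin{aligned}
{\cal L}\log y&=12(y-1)+2m-\frac{m^2}{y},\\
{\cal L}\log c&=8c-36+4y+2m+D-N+E,\\
{\cal L}\log n&=W-2c-\tfrac12D+\tfrac12N,\\
{\cal L}\Phi&=\tfrac12(W+D-N-E),\\
{\cal L}w&=\Omega w-Dq .
\end{aligned}\tag{2.9}
$$

Here $p'=\Phi'-(\log n)'$, $q=n/\epsilon-w$ and

$$
\Omega=4c-{\cal L}p+p'^2=2c+\tfrac12W-D+N+\tfrac12E+p'^2 .
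$$

The third line of (2.9) is the key. In perturbation theory $n$ grows as $r^{-2}$ towards the infrared. The term $W$ stops this growth.

### 2.3 Non-perturbative solution

As in [7], we give the fields at the cutoff radius $r_*$ their values in the supersymmetric solution [5, 6]. That is, at $u=0$ we impose $Z=0$, $e^{2A}=e^{2B}=r_*^2/R^2$ and

$$
y=\Big(1+\frac{\epsilon_*}6\Big)^{-1},\quad c=4\Big(1+\frac{\epsilon_*}6\Big)^{-1/3},\quad n=n_*\equiv\epsilon_*\frac{r_m^2}{r_*^2},\quad\Phi=\Phi_*,\quad w=0 . \tag{2.10}
$$

By a regular horizon at $u=-\ell$ we mean that $e^{A+Z}$ has a simple zero there, while $A-Z,B,s,f,\Phi,H$ are $C^2$ with vanishing first derivatives.

**Result 1.** *Let $0<\epsilon_*\le1/8$ and $0<n_*\le1$. For every $\ell>0$ the full equations, including the constraint, have a solution on $[-\ell,0]$ with the data (2.10) and a regular horizon at $u=-\ell$. It satisfies*

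$$
\begin{gathered}
0.92\le y\le1,\qquad 3.5\le c\le4.2,\qquad n\le1.6,\qquad\epsilon\le\epsilon_*,\\
0\le H\le H_*,\qquad 0\le w\le\tfrac23\epsilon_*,\qquad N\le7\epsilon_* .
\end{gathered}\tag{2.11}
$$

*Every sequence of such solutions with $\ell\to\infty$ has a subsequence converging on compact sets to an extremal ($Z=0$) solution on $(-\infty,0]$.*

The proof is in Appendices A and B.1. The condition on $n_*$ allows every magnetic field with $r_m\le r_*$, and stronger ones too. We do not claim uniqueness. From now on a "solution" is any black brane as in Result 1, or any extremal limit of these, and our statements hold for all of them.

As a check, at first order $G\propto e^{4u}$ and $q\propto e^{-2u}$. The dilaton equation with $G\Phi'\to0$ in the infrared then gives $\Phi'=\epsilon_*\sqrt{1+q^2}$. This is the dilaton of [7].

### 2.4 The infrared geometry

Setting $\epsilon=w=0$ at fixed $n$ removes the D7-brane charge and keeps the dissolved D5-branes. Then $m=n$, and (2.9) reduces to

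$$
\begin{aligned}
{\cal L}\log y&=12(y-1)+2n-n^2/y,\\
{\cal L}\log c&=8c-36+4y+2n,\\
{\cal L}\log n&=n^2/y+4n-2c .
\end{aligned}\tag{2.12}
$$

The right-hand sides vanish at

$$
y_0=\frac{3(\sqrt{65}-4)}{13}\approx0.937,\qquad c_0=\frac{48}{13},\qquad n_0=\frac{6(11-\sqrt{65})}{13}\approx1.356 , \tag{2.13}
$$

as one verifies using $n_0^2/y_0=24(\sqrt{65}-7)/13$. At this point $W=96/13$ and $V=\kappa_0^2$, with $\kappa_0=12/\sqrt{13}$. Equations (2.6) become

$$
{\cal L}(A-Z)=\frac{60}{13},\qquad{\cal L}B=\frac{12}{13},\qquad{\cal L}\Phi=\frac{48}{13}.
$$

Let $\varrho=u+\ell$. Then $G\propto\sinh\kappa_0\varrho$, $e^{2Z}=\tanh(\kappa_0\varrho/2)$ and $\rho\equiv e^{A-Z}=\rho_h\cosh^{5/6}(\kappa_0\varrho/2)$. After a constant rescaling of $x_{2,3}$,

$$
\begin{gathered}
ds^2=\rho^2\big(-{\sf f}\,dt^2+dx_1^2\big)+\rho^{2/5}\big(dx_2^2+dx_3^2\big)+\frac{L^2d\rho^2}{\rho^2\,{\sf f}}+\frac{25L^2}{13}\big(ds^2_{CP^2}+y_0\,\eta^2\big),\\
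{\sf f}=1-\Big(\frac{\rho_h}{\rho}\Big)^{12/5},\qquad e^\Phi\propto\rho^{4/5},\qquad \frac{25L^2}{13}=e^{2s_0}=\Big(\frac{13}{12y_0}\Big)^{1/4}R^2 .
\end{gathered}\tag{2.14}
$$

For $\rho_h=0$ the metric is invariant under $(t,x_1)\to\lambda^5(t,x_1)$, $x_{2,3}\to\lambda x_{2,3}$, $\rho\to\lambda^{-5}\rho$. Thus $z=5$. The radii and exponents depend neither on $N_f$ nor on $H_*$.

**Result 2.** *Every solution approaches (2.14) in the infrared. More precisely, fix $\epsilon_*$, $n_*$ and $\delta>0$. There is a $U$, independent of $\ell$, such that for $u<-U$ the quantities*

$$
y-y_0,\quad c-c_0,\quad n-n_0,\quad \epsilon,\quad w
$$

*and their first derivatives are smaller than $\delta$ in absolute value. If also $u+\ell>U$, then $|\kappa-\kappa_0|<\delta$.*

This is proved in Appendix B.2. It implies that the temperature goes to zero as $\ell\to\infty$, and it determines the entropy density. With ${\cal B}=r_m^2/R^4$, we show in Appendix B.3 that

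$$
{\cal S}=C_0\,e^{\Delta}\,\frac{N_c^2}{2\pi}\,(\epsilon_*{\cal B})^{4/5}(\pi T)^{7/5}\,\big(1+o(1)\big), \tag{2.15}
$$

$$
C_0=\sqrt{y_0}\,\Big(\frac{13}{12y_0n_0}\Big)^{4/5}\Big(\frac{\sqrt{13}}3\Big)^{7/5}\approx1.10,\qquad|\Delta|\le C\epsilon_*\Big(1+\log\frac1{n_*}\Big).
$$

Here and below $C$ denotes a positive numerical constant. The factor $e^\Delta$ accounts for the running of the coupling, and it tends to one as $\epsilon_*\to0$ at fixed $r_m/r_*$.

The entropy (2.15) is not analytic in $N_f$. It becomes comparable to the conformal value $N_c^2(\pi T)^3/2\pi$ at $(\pi T)^2\sim\epsilon_*{\cal B}$, which is where the expansion of [9] ends.

### 2.5 Validity of the solution

Unlike the first order solution, ours does not break down at a finite radius. However, the dilaton decreases in the infrared, so the string frame curvature grows as $\rho^{-2/5}$. Supergravity applies while $\lambda_*e^{\Phi-\Phi_*}\gg1$.

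The system (2.8)–(2.10) depends only on $\epsilon_*$ and $n_*$. Any given finite range of $u$ therefore meets this condition when $\lambda_*$ is large enough, with these two parameters fixed. As usual, smearing also requires $N_f\gg1$.

## 3 Probing the background

### 3.1 Classical embeddings

Consider a D7-brane that fills the field theory directions and wraps an $S^3\subset S^5$. Its embedding is a curve in the $(u,\theta)$ plane, where $\theta=\chi/2$ in the notation of [7]. The $S^3$ shrinks at $|\theta|=\pi/2$. In our variables the DBI and Wess–Zumino terms of [7] give, up to a positive constant, the energy

$$
\begin{gathered}
{\cal E}=\int Gm\,\big(a\,dl-g\,du\big),\qquad dl^2=du^2+d\theta^2,\\
a=\cos^3\theta\,\sqrt{\cos^2\theta+\frac{\sin^2\theta}{y}},\qquad g=\frac{m}{4y}\cos^4\theta .
\end{gathered}\tag{3.1}
$$

The curve is oriented away from the cutoff. As in [7], zero bare mass means $\theta=0$ at $u=0$. The curve either runs to $u=-\infty$ or closes on $|\theta|=\pi/2$. In the second case the flavors have a constituent mass.

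The second variation about the trivial embedding $\theta\equiv0$ is

$$
Q[\theta]=\int du\,Gm\,\big(\theta'^2-\Xi\,\theta^2\big),\qquad\Xi=4+\frac{m-1}{y}. \tag{3.2}
$$

By Result 2, deep in the infrared and away from the horizon, $(Gm)'/(Gm)\to\kappa_0$ and

$$
\Xi\to\Xi_0=\frac{410+29\sqrt{65}}{147}\approx4.38\;>\;\frac{\kappa_0^2}4=\frac{36}{13}. \tag{3.3}
$$

This violates the Breitenlohner–Freedman bound [16] of (2.14). The static modes behave as $\rho^{-6/5\pm i\nu}$, with

$$
\nu^2=\frac{13}{25}\Big(\Xi_0-\frac{36}{13}\Big)=\frac{38+377\sqrt{65}}{3675},\qquad\nu\approx0.915 . \tag{3.4}
$$

In the quenched limit the corresponding value is $\sqrt2$ [4].

Fix a length $d>\pi(\Xi_0-\kappa_0^2/4)^{-1/2}$. Take $\theta=e^{-\kappa_0u/2}\sin[\pi(u-u_1)/d]$ on $[u_1,u_1+d]$, and zero elsewhere. Up to a positive factor,

$$
Q[\theta]=\frac{\pi^2}{d^2}+\frac{\kappa_0^2}{4}-\Xi_0+o(1)<0 , \tag{3.5}
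$$

provided the interval is far enough from both the cutoff and the horizon. The trivial embedding is therefore not a minimum. The minimum is described by the next statement, proved in Appendix B.4.

**Result 3.** *Take any extremal solution with $r_m\le r_*$. Among the embeddings (3.1) of zero bare mass there is one of least energy. It solves the equation of motion and closes at a finite value of $u$.*

Mass generation for the probe thus persists up to $\epsilon_*=1/8$, on an embedding whose energy no change of the profile can lower. This range includes the value $\epsilon_*\approx0.058$ at which [7] found a tachyon. The tip of that embedding lies at $r\approx0.326\,r_m$. The expansion parameter there is about $0.55$, so the first order background is not under control.

### 3.2 Meson spectrum

The branes that source the background have $\theta\equiv0$. A time dependent fluctuation replaces $1+\theta'^2$ by $1+\theta'^2-e^{2s-2A-2Z}(\partial_t\theta)^2$ in the DBI term. For $\theta\propto e^{-i\omega t}$ this gives

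$$
-\big(Gm\,\theta'\big)'-Gm\,\Xi\,\theta=\omega^2\,Gm\,e^{2s-2A-2Z}\,\theta,\qquad\theta(0)=0 . \tag{3.6}
$$

This mode does not mix with other worldvolume fields. It is the real part of a complex scalar charged under the rotation transverse to the brane, while the gauge field is neutral. A Wess–Zumino term mixing the real and imaginary parts through one time derivative would need a background form containing only one of $dt$ and $dx^1$. There is no such form.

We can also decouple it from the closed string fields. Divide the source branes of each orientation into two equal groups, and displace them by $+\theta$ and $-\theta$. The first order changes in all supergravity sources cancel pointwise. Each solution of (3.6) therefore solves the linearized equations of the *coupled* brane–gravity system, with no closed string perturbation. A tachyon of (3.6) is an instability of the background itself.

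**Result 4.** *Every extremal solution has infinitely many normalizable modes with $\omega^2<0$, however small $H_*$ is. For the black branes, as $\ell\to\infty$, the number of such modes is at least*

$$
\Big(\frac\nu\pi-o(1)\Big)\log\frac{r_*}{R^2T}. \tag{3.7}
$$

To prove this, regard (3.6) as a self-adjoint problem with weight $Gm\,e^{2s-2A-2Z}$. The operator is a non-negative Sturm–Liouville operator minus the function $\Xi\,e^{2A+2Z-2s}$. That function is bounded and vanishes at the infrared end, so the negative spectrum is discrete.

By the min–max principle, the number of negative eigenvalues is at least the number of disjoint intervals on which (3.5) holds. For an extremal solution this number is infinite. For a black brane it is at least $\ell/d-O(1)$. Appendix B.3 shows that $\log(r_*/R^2T)=(5/\sqrt{13}+o(1))\,\ell$. Letting $d$ approach its lower bound gives (3.7).

## 4 Conclusions

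We have shown that the magnetized D3/D7 background of [7], and its finite temperature version [9], exist as solutions of the full non-linear equations. The backreaction, which diverges at first order, saturates at $m=n_0$. The infrared is the $z=5$ geometry (2.14), with the entropy (2.15).

Knowing the infrared also decides the question of stability. At zero temperature these backgrounds have no non-zero critical field, and the scale introduced by the Landau pole does not protect the chirally symmetric phase. Accordingly, (2.15) is the entropy of an unstable branch. A probe brane lowers its energy by generating a mass.

Three questions remain open. We have not proved uniqueness. The bound $\epsilon_*\le1/8$ comes from our estimates, and we have no reason to think it sharp. Finally, the background in which all the source branes acquire a mass is still known only at first order [8].

## A Equations of motion

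At $Z=0$ the functions $h,b,S,F$ of [7] are related to ours by

$$
e^{2A}=h^{-1/2},\quad e^{2B}=b\,h^{-1/2},\quad e^{2s}=h^{1/2}S^2,\quad e^{2f}=h^{1/2}F^2,\quad G=bS^3F .
$$

Since $\partial_\sigma^2=G^2{\cal L}$, equations (2.6) are the second order equations of that paper. The sources are invariant under local boosts in the $(t,x_1)$ plane. For this reason the blackening function $Z$ enters (2.5) only through its kinetic term, as in [9].

Conversely, suppose that (2.8)–(2.10) have a $C^2$ solution on $[-\ell,0]$. Suppose also that $G$ has a simple zero at $-\ell$, and that the first derivatives of the five unknowns in (2.9) vanish there. Then (2.3) determines $s,f,B,H$ and $A$, with $G$ normalized by $A(0)=B(0)$. We define $Z$ by

$$
Z'=\frac{G'(-\ell)}{2G},\qquad Z(0)=0 . \tag{A.1}
$$

Reversing the linear combinations gives (2.6).

Near the horizon $Z'=1/(2\varrho)+O(\varrho)$ and $\kappa-2Z'=G^{-1}\int_{-\ell}^uVG=O(\varrho)$. Hence $(A-Z)'=O(\varrho)$, and the horizon is regular.

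It remains to check the constraint. In the Hamiltonian of (2.5), divided by $G^2$, the only unbounded terms at the horizon are $4Z'^2-2Z'^2-2Z'^2$, and they cancel. The Hamiltonian is thus $O(G^2)$ there. Being conserved, it vanishes everywhere.

## B Technical details

### B.1 Existence

We use the classical method of truncation and barriers. Write (2.9) as ${\cal L}X=F$, with $X=(\log y,\log c,\log n,\Phi,w)$.

**Truncation.** In $F$ and $V$, replace each of the following quantities by the nearest value in the stated range:

$$
\begin{gathered}
y\in[0.92,1],\quad c\in[3.5,4.2],\quad n\le1.6,\quad\epsilon\le\epsilon_*,\\
|w|\le\tfrac23\epsilon_*,\quad N\le7\epsilon_*,\quad p'^2\le9 .
\end{gathered}\tag{B.1}
$$

Compute $q,m,W,D,E$, and $\Omega$ in its second form, from the truncated values. For $\epsilon_*\le1/8$ we have $|\epsilon w|\le1/96$, and therefore

$$
\begin{gathered}
\max(\epsilon,\,n-0.011)\le m\le1.62,\qquad W\le9.34,\qquad D\le0.52,\\
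E\le0.94\,\epsilon_*,\qquad|Dq|\le\Big(4+\frac my\Big)\epsilon\le5.77\,\epsilon,\qquad 9\le V\le25 .
\end{gathered}\tag{B.2}
$$

**Solving the truncated problem.** Given $X\in C^1[-\ell,0]$, solve $G''=VG$ with $G(-\ell)=0$ and $G'(-\ell)=1$. Sturm comparison gives

$$
3\coth3\varrho\le\kappa\le5\coth5\varrho . \tag{B.3}
$$

Define $(KF)(u)=G(u)^{-1}\int_{-\ell}^uGF$. Since $\kappa\ge3$,

$$
|KF|\le\min\big(\tfrac13,\varrho\big)\sup|F| . \tag{B.4}
$$

Since $\kappa\le5+1/\varrho$, the derivative $(KF)'=F-\kappa KF$ is bounded by $4\sup|F|$.

Let $X_*$ denote the data (2.10). The map $X\mapsto X_*-\int_u^0KF$ is continuous on $C^1$, and its image is bounded in $C^2$. By Schauder's theorem it has a fixed point. This solves the truncated equations, with $X'=KF$ and $X'(-\ell)=0$.

**Maximum principle.** Let $\phi'(-\ell)=0$. Then $\phi$ cannot have a maximum at a point $u_0\in[-\ell,0)$ where ${\cal L}\phi>0$. Indeed, $\phi'(u_0)=0$ and $(G\phi')'>0$ would give $\phi'>0$ just to the right of $u_0$. Likewise $\phi$ has no minimum where ${\cal L}\phi<0$.

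**Removing the truncation.** The data (2.10) lie in the ranges (B.1). If a component of $X$ left its range, it would have an extremum at some $u_0<0$, with $F$ evaluated at the corresponding edge. The signs below exclude this.

| Edge | Right-hand side of its equation |
|---|---|
| $y=1$ | $m(2-m)>0$ |
| $y=0.92$ | $\le13y-12<0$ |
| $c=4.2$ | $\ge33.6-36+3.68-0.875>0$ |
| $c=3.5$ | $\le28-36+4+3.24+0.52+0.12<0$ |
| $n=1.6$ | $\ge8.88-8.4-0.26>0$, using $W\ge m^2+4m$ |
| $\epsilon=\epsilon_*$ | $>0$, since $W+D\ge4m+4\epsilon_*^2/m\ge8\epsilon_*>N+E$ |
| $w=\pm\frac23\epsilon_*$ | sign $\pm$, since $\frac23\Omega\ge\frac23(6.48+2m)>4+m/y$ |

Only the truncations of $p'^2$ and $N$ remain. Equation (2.7) holds with the truncated $N$, and it gives $0<{\cal L}p<9$. By (B.4), $0\le p'\le3$, so $p'^2$ is not truncated.

It follows that $\Omega=4c-{\cal L}p+p'^2$. Hence $H=H_*-e^pw$ satisfies the last equation of (2.6) exactly. The maximum principle gives $0\le H\le H_*$, that is, $w\ge0$ and $q\ge0$.

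Now $\Omega\le23.1$, so $-5.77\epsilon_*\le{\cal L}w\le15.4\epsilon_*$. Then (B.4) gives $|w'|\le5.14\epsilon_*$, and

$$
(w'+p'w)^2\le(7.14\,\epsilon_*)^2<7\epsilon_* .
$$

No truncation is active. Together with Appendix A, this gives the black branes of Result 1.

The bounds on $X'$ and $X''$ do not depend on $\ell$. The Arzelà–Ascoli theorem therefore gives a limiting solution as $\ell\to\infty$. It has $Z=0$, because $0<2Z'\le3/\sinh3\varrho$.

### B.2 The infrared limit

We work at finite $\ell$. All estimates are uniform in $\ell$, so they pass to the extremal limits.

**Step 1: $n\ge1$ in the infrared.** Where $n\le1$ we have $W\le5.2$, and so

$$
{\cal L}\log n\le5.2-7+0.44<-1 .
$$

By the maximum principle, the set $\{n<1\}$ is empty or is a single interval extending from some $u_1$ to the cutoff, with $n'(u_1)\le0$. Since $\kappa\le6$ for $\varrho\ge1$, for $u\ge u_1+2$ we get

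$$
(\log n)'\le-\frac1G\int_{u-1}^uG\le-e^{-6}.
$$

Hence $n\ge1$ for $u\le-U_0$, where $U_0=2+e^6\log(1/n_*)$.

**Step 2: $\epsilon$ decays.** Where $n\ge1$ we have $W\ge4.9$, and so ${\cal L}\Phi>1$. For $u\le-U_0$ it follows that $\Phi'\ge0$, and that $\Phi'\ge e^{-6}$ once $\varrho\ge2$. Therefore

$$
\epsilon\le C\epsilon_*\,e^{(u+U_0)/C}\qquad\text{for }u\le-U_0 . \tag{B.5}
$$

**Step 3: $w$ decays.** The ratio $\xi=w/\epsilon$ obeys

$$
{\cal L}\xi+2\Phi'\xi'=\big(\Omega-{\cal L}\Phi-\Phi'^2\big)\,\xi-Dq/\epsilon .
$$

We have $\Omega-{\cal L}\Phi\ge2c-\frac32D\ge6.2$, and $|\Phi'|\le5/3$ by (B.4). The bracket thus exceeds $3$, and the maximum principle gives $\xi\le2$.

It follows that $|{\cal L}w|\le C\epsilon$. The kernel of $K$ decays at a rate of at least $3$, while $\log\epsilon$ changes at a rate of at most $5/3$. So $K\epsilon\le C\epsilon$, and everywhere

$$
w+|w'|\le C\epsilon,\qquad N+E\le C\epsilon^2 . \tag{B.6}
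$$

**Step 4: limits.** Take any sequence of solutions and of points $u_k\to-\infty$, and translate $u_k$ to the origin. Along a subsequence, $(y,c,n)$ converges locally in $C^1$. By Steps 1–3 the limit solves (2.12), with $1\le n\le1.6$ and with $y,c$ in the ranges (2.11). It lives either on the whole line or on a half-line that starts at a horizon.

**Step 5: every such limit equals (2.13).** Let $d_y=\sup|y-y_0|$, and define $d_c$ and $d_n$ in the same way. We apply the maximum principle where each supremum is attained. If a supremum is not attained, we first pass to a further translated limit that attains it. This does not increase the other two.

Call the right-hand sides of (2.12) $F_1,F_2,F_3$. In the above ranges,

$$
\partial_yF_1\ge12,\qquad|\partial_nF_1|\le\tfrac32,\qquad\partial_nF_3\ge6,\qquad|\partial_yF_3|\le4 .
$$

The mean value theorem then gives

$$
12d_y\le\tfrac32d_n,\qquad8d_c\le4d_y+2d_n,\qquad6d_n\le4d_y+2d_c .
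$$

These combine to $6d_n\le\frac98d_n$, so $d_n=d_y=d_c=0$.

Finally, $G''=\kappa_0^2G$ in the limit. On a half-line this gives $G\propto\sinh\kappa_0\varrho$. On the whole line, $\kappa\ge3$ forces $G\propto e^{\kappa_0u}$. A sequence violating Result 2 would have a different limit, so Result 2 follows.

### B.3 The entropy

The temperature and the entropy density are given by the horizon values

$$
T=\frac{1}{2\pi}\,e^{A-Z-s}\,\big(e^{2Z}\big)',\qquad{\cal S}=\frac{N_c^2}{2\pi R^8}\,\sqrt y\;e^{A-Z+2B+5s}.
$$

By (A.1) and (B.3), $2Z'$ lies between $5/\sinh5\varrho$ and $3/\sinh3\varrho$. The difference of these bounds is integrable. As $\ell\to\infty$, $2Z'$ tends pointwise to $\kappa_0/\sinh\kappa_0\varrho$. Dominated convergence then gives $(e^{2Z})'\to\kappa_0/2$ at the horizon, so

$$
e^{A-Z}\big|_{u=-\ell}=\frac{\sqrt{13}}3\,e^{s_0}\,\pi T\,\big(1+o(1)\big). \tag{B.7}
$$

Away from both ends of the interval, $(A-Z)'\to60/(13\kappa_0)=5/\sqrt{13}$. Hence $\log(r_*/R^2T)=(5/\sqrt{13}+o(1))\,\ell$.

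To find $B$ at the horizon, consider $\Lambda=\Phi+B-A+Z$. It satisfies $\Lambda(0)=\Phi_*$ and

$$
{\cal L}\Lambda=D-N-E .
$$

Since $D\le5\epsilon$, (B.6) gives $|\Lambda'|\le C\epsilon$. By (B.5), $\Delta\equiv\frac25\big(\Lambda(-\ell)-\Phi_*\big)$ then obeys the bound stated after (2.15). The definition of $n$ gives, at the horizon,

$$
e^{2B}=e^{\Delta}\Big(\frac{\epsilon_*{\cal B}R^2}{n}\Big)^{4/5}e^{\frac25(A-Z)} .
$$

Inserting this and (B.7) in ${\cal S}$, with $(y,n,s)\to(y_0,n_0,s_0)$, yields (2.15).

### B.4 The minimal embedding

By (B.2), $a\ge\cos^3\theta$ and $0\le g\le a/2$. So (3.1) is the length functional of a Randers metric on the strip $u\le0$, $|\theta|<\pi/2$.

Let ${\cal E}_0(u,\theta)$ be the infimum of the energy over curves that start at $(u,\theta)$ and either close or run to $u=-\infty$. Put $\psi={\cal E}_0/(Gm)$. Closing the brane at fixed $u$ shows that

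$$
0\le\psi\le C\cos^4\theta . \tag{B.8}
$$

We use the construction from the proof of the Hopf–Rinow theorem [17]. Starting from $(0,0)$, minimize ${\cal E}_0$ on a small forward sphere, join the center to the minimum, and continue. This gives a curve whose arcs all minimize the energy, and along which

$$
\frac{d{\cal E}_0}{dl}=-Gm\Big(a-g\frac{du}{dl}\Big). \tag{B.9}
$$

The curve can be continued as long as it stays in a compact part of the strip.

**The cutoff is not an obstacle.** At a point where $du/dl=0$, the equation of motion gives

$$
\frac{d^2u}{dl^2}\ge\kappa+\frac{m'}m+\partial_u\log a-\frac my .
$$

At $u=0$ we have $q\le1$, $H'\ge0$ and $m/y<\frac15$. From ${\cal L}\Phi\ge-\frac12$ and $p'\le3$ we get $m'/m\ge\Phi'-p'/2\ge-\frac53$. From $|{\cal L}\log y|\le1$ we get $|\partial_u\log a|\le\frac16$. Since $\kappa\ge3$, the right-hand side is positive.

The boundary $u=0$ is therefore strictly convex. The curve leaves it at once and does not touch it again inside the strip, so it solves the equation of motion.

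**The curve has bounded depth.** Let $\tilde\kappa=(Gm)'/(Gm)$. We claim that there are $\delta\in(0,\frac12)$ and $U$ such that

$$
0\le\tilde\kappa\psi\le(1-\delta)(a+g)\qquad\text{for }u<-U . \tag{B.10}
$$

Near $|\theta|=\pi/2$ this follows from (B.8). For other $\theta$, consider first the limiting geometry. There the ray of constant $\theta$ has energy $Gm(a+g)/\kappa_0$.

For $\theta\ne0$ this ray is not stationary, because $a+g$ strictly decreases with $|\theta|$. For $\theta=0$ it is unstable by (3.5). In both cases a compactly supported deformation strictly lowers its energy, and the same deformation works for nearby $\theta$. A finite cover of the range of $\theta$ gives a uniform $\delta$. By Result 2, the energies of these trial curves, divided by $Gm$ at the starting point, converge to their limiting values as $u\to-\infty$. This proves (B.10).

For $u<-U$, equations (B.8)–(B.10) give

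$$
\frac{d\psi}{dl}\le-a+|g-\tilde\kappa\psi|\le-\delta a\le-\delta'\psi^{3/4}
$$

for some $\delta'>0$. Thus $\psi^{1/4}$ decreases at a fixed minimal rate. Since $\psi$ is bounded and non-negative, each visit to $u<-U$ has bounded length. Hence $u$ is bounded below along the curve.

**The curve closes.** On a bounded range of $u$, (B.8) and (B.9) give $d{\cal E}_0/dl\le-\delta''{\cal E}_0^{3/4}$ for some $\delta''>0$. The total length is therefore finite, and the curve has an endpoint. The curve cannot be continued past it, so the endpoint lies on $|\theta|=\pi/2$, where ${\cal E}_0=0$. By (B.9) the energy of the curve is ${\cal E}_0(0,0)$. This proves Result 3.
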